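\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\f}{\mathbb F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FPi}{\mathrm{FP}_{\infty}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\n}{\mathfrak n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\skp}{\par\addvspace{\medskipamount}}
\newenvironment{proof}[1][Proof]{\skp\noindent{\bf #1 }}{\hspace*{\fill}$\Box$\skp}
\newenvironment{para}[1]{\skp\noindent{\bf #1 }}{\skp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Elementary Amenable Groups of Type $\FPi$\\ over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

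\section*{Introduction}

Let $k$ be a non-zero commutative ring. A group $G$ is of type $\FPi$ over $k$
if the trivial module has a resolution
\begin{equation}
\cdots \longrightarrow C_2 \longrightarrow C_1 \longrightarrow C_0
\longrightarrow k \longrightarrow 0
\end{equation}
by finitely generated projective $kG$--modules, and of type $\FP$ over $k$ if
this resolution can be chosen of finite length. For $k=\z$, Kropholler
\cite{Kr93} proved that an elementary amenable group of type $\FPi$, and in
particular a soluble one, has a subgroup of finite index of type $\FP$. Such
groups are in fact constructible, see \cite{Kr86} and \cite{KMN}, and
\cite{Gor} for a recent characterisation by Gorenstein dimensions. In this
paper we settle the question of whether Kropholler's theorem holds for other
coefficients, the essential case being $k=\f_p$. We show that, for every $k$,
an elementary amenable group of type $\FPi$ over $k$ has a subgroup of finite
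index of type $\FP$ over $k$. More precisely, such a group is an extension of
a locally finite group, $K$, whose elements have order invertible in $k$, by a
constructible group.

Finiteness conditions do depend on the coefficients, even for linear groups,
as the examples of Bestvina and Brady \cite{BB} show. Moreover, Kropholler
bounds the orders of finite subgroups by comparing integral with rational
coefficients, and this step has no counterpart over $\f_p$. The closest result
in characteristic $p$ is due to Benson \cite{Be}. It bounds the ranks of the
finite $p$--subgroups, for a much wider class of groups, but not their
exponents. For groups in which all finite orders are already invertible in
$k$, the homological dimension was determined by Kropholler and
Mart\'{\i}nez-P\'erez \cite{KM}. The cohomological dimension is the subject of
a conjecture in Part III of Bridson and Kropholler's paper \cite{BK}, where
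nilpotent-by-polycyclic groups are studied over $\q$. That conjecture predicts
that such a group is constructible whenever it is of type $\FP$ over $k$.

In the first section we state the main theorem and reduce the torsion which
has to be considered to quasicyclic subgroups. In the second we give a
necessary condition for a nilpotent-by-Abelian group to be of type $\FPi$ over
a field, in terms of finitely additive measures, and use it to complete the
proof. The third section concerns the subgroup $K$. We prove that it is finite
for metanilpotent groups, among others. Thus a metabelian group, or a soluble
linear group, which is of type $\FPi$ over one non-zero ring is of type $\FPi$
over all of them. We do not know whether $K$ is always finite, so the
prediction of \cite{BK} is not proved here in full.

\section{Torsion in Groups of Type $\FPi$}

\subsection{Permutation modules}

We say that a group has {\em no $k$--torsion} if the order of each of its
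elements of finite order is a unit in $k$. We write $\tau(G)$ for the largest
locally finite, normal subgroup of $G$ and, if $p$ is prime, $O_{p'}(G)$ for
the largest one containing no element of order $p$. When $p=0$ we put
$O_{p'}(G)=\tau(G)$.

\begin{para}{Definition}
A virtually soluble group is {\em constructible} if it has a subgroup of
finite index which is obtained from the trivial group by finitely many
ascending HNN extensions.
\end{para}

That subgroup has a finite classifying space. Hence constructible groups are
finitely presented, virtually torsion free and of type $\FPi$ over every ring.

\begin{thm}\label{main}
Let $k$ be a non-zero commutative ring and let $G$ be an elementary amenable
group of type $\FPi$ over $k$. Then $G$ has a locally finite, normal subgroup,
$K$, with no $k$--torsion, such that $G/K$ is constructible. Moreover, $G$ has
a subgroup of finite index which is of type $\FP$ over $k$.
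\end{thm}

We record two consequences before turning to the proof, which is completed in
\S\ref{minimax}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, if the prime $p$ is not a unit in
$k$ then the finite $p$--subgroups of $G$ have bounded order.
\end{cor}

\begin{cor}\label{resp}
Let $G$ be an elementary amenable group in which every element of finite order
has $p$--power order, for example one which is residually a finite
$p$--group. If $G$ is of type $\FPi$ over $\f_p$ then it is constructible.
\end{cor}

Corollary \ref{resp} is the analogue, for abstract groups, of Kropholler's
question on soluble pro-$p$ groups (\cite{RZ}, Open Question 6.12.1). Our
arguments do not apply to pro-$p$ groups.

The following standard facts will be used throughout. Recall that a
{\em Chernikov} group is a finite extension of a product of finitely many
quasicyclic groups, and that a {\em minimax} group is one with a finite
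subnormal series whose factors are finite, cyclic or quasicyclic.

\begin{para}{Properties}
\begin{enumerate}
\item A group of type $\FPi$ over $k$ is finitely generated. Type $\FPi$
passes to subgroups of finite index, and from $k$ to its residue fields. It
also passes from $G$ to $G/K$ when $K$ is locally finite with no $k$--torsion,
because taking $K$--coinvariants is then exact.
\item Every elementary amenable group is built from the trivial group by
directed unions and by extensions with finitely generated, virtually Abelian
quotient. The Hirsch length, $h(G)$, is additive in extensions and is the
supremum of the Hirsch lengths of the finitely generated subgroups. If it is
finite then $G/\tau(G)$ is virtually torsion free soluble of finite rank,
\cite{HL}.
\item A finitely generated, virtually soluble group of finite rank is minimax,
and is virtually nilpotent-by-(free Abelian). Its quasicyclic subgroups
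generate a normal, Abelian, Chernikov subgroup. If this is trivial then the
group is virtually torsion free. See \cite{LR}.
\end{enumerate}
\end{para}

\begin{para}{Definition}
Let $m\geqslant 1$. A group $H$ satisfies $(B_m)$ over $k$ if, in the derived
category $D(kH)$, the trivial module can be obtained from permutation modules
with stabilisers of order at most $m$ by at most $m$ operations. The permitted
operations are shifting by $\pm1$, forming a cone and taking a direct summand.
The permutation modules need not be finitely generated.
\end{para}

The next lemma is a variant of the argument of \cite{Kr93}.

\begin{lem}\label{thick}
An elementary amenable group, $G$, of type $\FPi$ over $k$ satisfies $(B_m)$
over $k$ for some $m$.
\end{lem}

\begin{proof}
Call an object of $D(kG)$ {\em small} if it has bounded homology and a
resolution by finitely generated projective modules. Cones of maps between
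small objects are small. If $Y$ is small then $\mathrm{Hom}(Y,-)$ commutes
with filtered colimits of complexes lying in a fixed finite range of degrees.

Let $\mathcal T$ be the thick subcategory generated by the modules $k[G/F]$
with $F$ finite. Its objects are small. Let $\mathcal S$ be the class of
complexes $X$ such that every map from a small object to $X$ factors through
an object of $\mathcal T$. This class is closed under shifts, and under
filtered colimits of modules.

It is also closed under extensions. Let $X'\to X\to X''$ be a triangle with
$X'$ and $X''$ in $\mathcal S$, and let $Y\to X$ be given, with $Y$ small. The
composite $Y\to X''$ factors through some $T''$ in $\mathcal T$. Form a
triangle $Y'\to Y\to T''$. Then $Y'$ is small, and $Y'\to X$ lifts to $X'$, so
it factors through some $T'$ in $\mathcal T$. The map $Y\to X$ therefore
factors through the homotopy pushout of $Y\leftarrow Y'\to T'$, which is an
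extension of $T''$ by $T'$.

Suppose a subgroup $H$ acts on a finite dimensional, contractible complex and
$k[G/H_\sigma]$ lies in $\mathcal S$ for each cell stabiliser $H_\sigma$.
Inducing the cellular chain complex to $G$ shows that $k[G/H]$ lies in
$\mathcal S$. By \cite{Kr93}, elementary amenable groups are obtained from
finite groups by repeating this operation and taking directed unions. Hence
$k=k[G/G]$ lies in $\mathcal S$. As $k$ is small, its identity map factors
through $\mathcal T$, and so $k$ belongs to $\mathcal T$.
\end{proof}

\begin{lem}\label{Bm}
Suppose $H$ satisfies $(B_m)$ over $k$.
\begin{enumerate}
\item The same is true over each residue field of $k$, for each subgroup of
$H$, and for each quotient of $H$ by a locally finite, normal subgroup with no
$k$--torsion.
\item If $H$ has no $k$--torsion then $\cd_k(H)\leqslant m$.
\item If the prime $p$ is not a unit in $k$ then every elementary Abelian
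$p$--subgroup of $H$ has order at most $m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply derived base change, restriction or coinvariants. In (ii) the
permutation modules are projective, and each operation raises projective
dimension by at most one.

For (iii) we may assume that $k$ is a field of characteristic $p$ and that $H$
is finite and elementary Abelian, of order greater than $m$. Let $\zeta$ be
the product of the Bocksteins of the non-zero elements of $H^1(H,\f_p)$. It is
not nilpotent, and it restricts to zero on every proper subgroup. Tensoring
with $\zeta$ gives a natural map $X\to X[\deg\zeta]$ in $D(kH)$. This is zero
on permutation modules with proper stabilisers, so it is nilpotent on every
object built from them in finitely many steps. Taking $X=k$ gives a
contradiction.
\end{proof}

Part (iii) recovers Benson's bound \cite{Be} on the $p$--rank.

\subsection{Locally finite normal subgroups}

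The following result is pure group theory. For virtually soluble groups only
the first two paragraphs of its proof are needed, and the argument there goes
back to Kargapolov. The remainder uses this consequence of the classification
of finite simple groups, for which see \cite{Ha}: an infinite, simple, locally
finite group which does not involve every finite group is of Lie type over a
locally finite field.

\begin{prop}\label{locfin}
Let $H$ be a finitely generated group whose elementary Abelian $p$--subgroups
have bounded order. Then $\tau(H)/O_{p'}(H)$ is a Chernikov group.
\end{prop}

\begin{proof}
Put $T=\tau(H)$. The number of generators of a finite $p$--group is bounded in
terms of the ranks of its Abelian subgroups. So there is an $s$ such that
every finite $p$--group involved in $T$ is generated by $s$ elements. Every
$p$--group involved in $T$ is therefore Chernikov (see \cite{KW}).

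Let $R$ be the largest normal, locally $p$--soluble subgroup of $T$, and write
it as the union of a chain of finite subgroups $R_i$. By the Hall--Higman
lemma, the largest normal $p$--nilpotent subgroup $O_{p',p}(R_i)$ has index at
most $c=\#\GL_s(\f_p)$ in $R_i$. Hence the elements which lie in
$O_{p',p}(R_i)$ for all large $i$ form a normal subgroup of $R$, of index at
most $c$, which is an extension of a $p'$--group by a $p$--group. Thus
$R/O_{p'}(H)$ is Chernikov. It remains to see that $T/R$ is finite, and for
this we may assume $R=1$. No non-trivial subnormal subgroup of $T$ is then
locally $p$--soluble.

Write $T$ as the union of a chain of finite subgroups $T_i$, and let $P$ be
the union of a chain of Sylow $p$--subgroups $P_i$ of the $T_i$. Being
Chernikov, $P$ satisfies the minimal condition. Given a non-trivial subnormal
subgroup of $T$, choose inside it a non-trivial subnormal subgroup $V$ with
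$P\cap V$ minimal. If $W$ is non-trivial and subnormal in $V$, then
$P\cap W=P\cap V$. So the subnormal subgroup $T_i\cap W$ of $T_i\cap V$
contains the Sylow subgroup $P_i\cap V$, and hence contains all $p$--elements
of $T_i\cap V$. Therefore the $p$--elements of $V$ generate a subgroup which
lies in every such $W$, and which is consequently simple and non-Abelian.

Distinct non-Abelian, simple, subnormal subgroups generate their direct
product, and here each has an element of order $p$. So $T$ has only finitely
many of them. Their product has trivial centraliser in $T$, by the previous
paragraph, so it is enough to show that each such subgroup, $S$, is finite.

If $S$ is infinite then it is of Lie type over a locally finite field. It is
the union of a chain of finite groups of the same type. Each automorphism of
$S$, being a product of inner, diagonal, graph and field automorphisms,
preserves almost all members of this chain. The normaliser of $S$ has finite
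index in $H$, so it is finitely generated, and therefore it normalises a
non-trivial finite subgroup of $S$. This contradicts the simplicity of $S$.
\end{proof}

\section{Nilpotent-by-Abelian Groups}

\subsection{Nilpotent supplements}

We need a form of the near supplement theorems of Lennox and Robinson
\cite{LR}. A proof is included since in \S\ref{invertible} it is applied to
groups of infinite rank.

\begin{para}{Definition}
A $\z G$--module, $W$, is {\em admissible} if either $G$ acts on $W$ through a
finite group, or there is an element $t$ of $G$ such that $t^j-1$ has finite
kernel and cokernel on $W$ for every $j\geqslant1$.
\end{para}

\begin{lem}\label{supp}
Let $N$ be a nilpotent, normal subgroup of $G$, with $G/N$ free Abelian of
finite rank. Suppose $N$ has a finite, $G$--invariant, central series with
admissible factors. Then there is a finitely generated, nilpotent subgroup $L$
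such that $NL$ has finite index in $G$. Such a series exists whenever $N$ is
minimax.
\end{lem}

\begin{proof}
Let $W$ be the last non-trivial term of the series. By induction there is a
suitable subgroup $\bar L$ of $G/W$. Let $\tilde L$ be its preimage in $G$. If
$G$ acts on $W$ through a finite group then $\tilde L$ is virtually nilpotent,
and we take for $L$ a finitely generated, nilpotent subgroup whose image has
finite index in $\bar L$.

Otherwise there is an element $t$ of $\bar L$ for which $\theta=t-1$ has
finite kernel and cokernel on $W$. Since $\bar L$ acts through the Abelian
group $G/N$, the map $\theta$ is an endomorphism of $\bar L$--modules. It
annihilates $H^*(\langle t\rangle,W)$. As $\langle t\rangle$ is subnormal in
$\bar L$, the Hochschild--Serre spectral sequence shows that some power
$\theta^c$ annihilates $H^2(\bar L,W)$. Hence there is a homomorphism
$\tilde L\to W\rtimes\bar L$ inducing $\theta^c$ on $W$ and the identity on
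$\bar L$. Its kernel is finite and its image has finite index. The preimage of
$\bar L$ is thus finitely generated and virtually nilpotent, and a nilpotent
subgroup of finite index in it will serve as $L$.

If $N$ is minimax, refine its upper central series so that each factor is
finite, or torsion free and rationally irreducible, or divisible and periodic
with no infinite proper submodule. A non-zero $G$--endomorphism of such a
factor has finite kernel and cokernel. If the finitely generated Abelian group
$G/N$ has infinite image in its automorphism group, then some element acts
with infinite order. So each factor is admissible.
\end{proof}

\subsection{Measures}

In this subsection $k$ is a field, of any characteristic, and we make the
following hypothesis.

\begin{para}{Assumption S}
$G=NL$, where $N$ is a nilpotent, normal subgroup of finite Hirsch length $d$,
the group $G/N$ is free Abelian of rank $r$, and $L$ is a finitely generated,
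nilpotent subgroup.
\end{para}

Note that $N$ may have torsion. Let $\PP$ be the set of finitely generated
subgroups of $N$ which contain $L\cap N$ and have Hirsch length $d$. It is
directed, has union $N$ and is stable under conjugation by $L$. If
$P\subset P'$ are in $\PP$ then the index $|P':P|$ is finite.

\begin{para}{Definition}
A {\em measure} is a family, $\mu$, of functions $\mu_P:N/P\to k$, for $P$ in
$\PP$, such that whenever $P\subset P'$ the function $\mu_{P'}$ is obtained by
summing $\mu_P$ over the fibres of $N/P\to N/P'$. No condition is placed on
supports. We call $\mu$ {\em negligible} if, for some $P''$ in $\PP$,
\begin{equation}\label{negl}
\mu_{lP''l^{-1}}=0\qquad\text{for all } l\in L .
\end{equation}
\end{para}

\begin{prop}\label{key}
Suppose $G$ satisfies Assumption {\bf S} and is of type $\FPi$ over $k$. Then
there is a single subgroup $P'$ in $\PP$ such that $\mu_{P'}=0$ for every
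negligible measure $\mu$.
\end{prop}

The principle behind this is the same as in Brown's criterion \cite{Br}. We
begin with a calculation. For $X$ in $D(kG)$, let $\Phi_i(X)$ denote the
$k$--linear dual of $\Ext^i_{kG}(X,kG)$, which is covariant in $X$.

\begin{lem}\label{dual}
For $P$ in $\PP$ the space $\Phi_i(k[G/P])$ is zero unless $i=d$. There are a
character $\varepsilon:L/(L\cap N)\to k^\times$ and identifications of
$\Phi_d(k[G/P])$ with the space of all functions $G/P\to k$, with the
following property. If $l\in L$ and $l^{-1}Pl\subset P'$, then the map
$xP\mapsto xlP'$ induces $\varepsilon(l)$ times summation over fibres.
\end{lem}

\begin{proof}
The group $P$ is an extension of a finite group by an orientable Poincar\'e
duality group of dimension $d$. So $H^i(P,kP)$ vanishes for $i\ne d$, and
$\omega_P=H^d(P,kP)$ is a line on which $P$ acts trivially on the right. As
$P$ is of type $\FPi$,
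\begin{equation}
\Ext^i_{kG}(k[G/P],kG)=H^i(P,kG)=\bigoplus_{xP\in G/P}H^i(P,k[Px^{-1}]).
\end{equation}
For $i=d$, right translation identifies each summand with $\omega_P$.

Let $P\subset P'$. The restriction map $\omega_{P'}\to H^d(P,kP')$ is right
$P'$--equivariant, so its components $\omega_{P'}\to\omega_P$ are all equal.
The component at the trivial coset is the isomorphism of Shapiro's Lemma.
These isomorphisms are transitive, and $\PP$ is directed, so they identify all
the $\omega_P$ with one line. Dualising gives the assertion for $l=1$.
Conjugation by $L$ is compatible with these isomorphisms, and so acts on the
line through a character. This character is trivial on $L\cap N$, which lies
in every $P$. The general case follows, since $xP\mapsto xlP'$ is the
composite of a bijection $G/P\to G/l^{-1}Pl$ with a projection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
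Choose $t_1,\dots,t_r$ in $L$ which map to a basis of $G/N$. Consider chains
$\mathbf P=(P_r\subset\cdots\subset P_0)$ in $\PP$ with
$t_i^{-1}P_jt_i\subset P_{j-1}$ for all $i$ and all $j\geqslant1$. They form a
directed set, and $P_r$ can be taken to contain any given member of $\PP$. To
a chain we attach the complex $C(\mathbf P)$ with
$C_j=k[G/P_j]\otimes\bigwedge^jk^r$ and
\begin{equation}
\partial(xP_j\otimes e_{i_1}\wedge\cdots\wedge e_{i_j})=
\sum_{a=1}^j(-1)^{a-1}(xt_{i_a}P_{j-1}-xP_{j-1})\otimes
e_{i_1}\wedge\cdots\widehat{e_{i_a}}\cdots\wedge e_{i_j}.
\end{equation}
Here $\partial^2=0$ because the commutators of the $t_i$ lie in $L\cap N$. The
colimit of the $C(\mathbf P)$ is the Koszul resolution of $k$ over $k[G/N]$.

The module $k$ and the complexes $C(\mathbf P)$ are small, in the sense of the
proof of Lemma \ref{thick}. So, for some $\mathbf P$, the augmentation
$\alpha:C(\mathbf P)\to k$ has a section $\sigma$ in $D(kG)$. The identity and
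$\sigma\alpha$ become equal on mapping to the colimit. Hence for some larger
chain $\mathbf P'$ the natural map $\iota:C(\mathbf P)\to C(\mathbf P')$
satisfies
\begin{equation}\label{factor}
\iota=\iota\sigma\alpha .
\end{equation}
We show that $P'=P'_r$ has the required property.

By Lemma \ref{dual}, $\Phi_{d+r}(C(\mathbf P))$ is the kernel of
$\Phi_d(C_r)\to\Phi_d(C_{r-1})$, naturally in $\mathbf P$. Given a measure
$\mu$, define functions $m_P$ on $G/P$ by
\begin{equation}
m_P(nlP)=\varepsilon(l)\,\mu_{lPl^{-1}}(n\,lPl^{-1}),\qquad n\in N,\ l\in L .
\end{equation}
These are well defined, since $L\cap N\subset P$. The map of Lemma \ref{dual}
associated with any element of $L$ carries one of these functions to another.
In particular the maps associated with $t_i$ and with $1$ both carry $m_{P_r}$
to $m_{P_{r-1}}$. Thus $m_{P_r}$ is an element of $\Phi_{d+r}(C(\mathbf P))$,
and these elements are compatible as the chain varies.

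Now let $\mu$ satisfy (\ref{negl}), so that $m_{P''}=0$. The augmentation
$\alpha$ factors through the complex attached to a chain whose smallest term
contains $P''$. So $m_{P_r}$ maps to zero in $\Phi_{d+r}(k)$. By
(\ref{factor}) we obtain $m_{P'}=0$, and hence $\mu_{P'}=0$.
\end{proof}

\subsection{Minimax groups}\label{minimax}

\begin{thm}\label{mini}
A minimax group which is of type $\FPi$ over some field is constructible.
\end{thm}

For integral coefficients this is due to Kropholler \cite{Kr86}, \cite{Kr93},
and for rational coefficients see \cite{BK}. The use of commuting elements
below recalls {\AA}berg's construction \cite{Ab} for metabelian groups, and
the half-space condition which we reach is that of Bieri and Strebel
\cite{BS}.

\begin{proof}
By Properties (iii) and Lemma \ref{supp} we may pass to a subgroup of finite
index, $G$, satisfying Assumption {\bf S}. Let $P'$ be as in Proposition
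\ref{key}. For $a$ in $N$ let $\delta_a$ be the measure given by the
characteristic functions of the cosets $aP$.

The subgroup $Z$ generated by the quasicyclic subgroups lies in $N$, and
$Z\cap P'$ is finite. If $Z\ne1$, take $a$ in $Z$ but not in $P'$. Then $a$
lies in a finite normal subgroup of $G$, so some $P''$ contains all its
conjugates. Thus $\delta_a-\delta_1$ is negligible, but it does not vanish at
$P'$. Hence $Z=1$. Starting again with a smaller subgroup of finite index, we
may assume that $G$ is torsion free.

Let $\mathbf N$ be the unipotent group over $\q$ for which $\mathbf N(\q)$ is
the Mal'cev completion of $N$, and let $\n$ be its Lie algebra. For $P$ in
$\PP$, the closure $\bar P$ of $P$ in the group of finite ad\`elic points of
$\mathbf N$ is compact and open, and $\bar P\cap\mathbf N(\q)=P$. The union,
$\bar N$, of the $\bar P$ is an open subgroup, stable under $L$. Each of its
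compact subsets lies in some $\bar P$. Since $N/P=\bar N/\bar P$, the measure
$\delta_a$ is defined for every $a$ in $\bar N$.

Let $\ell$ be a prime. The group $L$ is nilpotent and its derived subgroup
acts unipotently on $\n$. So $\n\otimes\overline{\q}_\ell$ is a direct sum of
subspaces on each of which $L$ acts as a character times a unipotent
representation. The image of the latter is finitely generated, and therefore
bounded. Grouping these subspaces by the valuation of the character gives a
grading of Lie algebras
\begin{equation}
\n\otimes\q_\ell=\bigoplus_\chi\n_{\ell,\chi},\qquad
\chi\in\mathrm{Hom}(L/(L\cap N),\q).
\end{equation}
The elements $l$ with $\chi(l)\geqslant0$ act on $\n_{\ell,\chi}$ by a bounded
set of operators, and the powers of $l$ tend to zero there if $\chi(l)>0$. We
call $\chi$ a {\em weight} if some $\n_{\ell,\chi}$ is non-zero. For a given
$P$ and almost all $\ell$, the group $L$ preserves the $\ell$--component of
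$\bar P$, and only the weight $0$ occurs. Thus there are finitely many
weights.

Let $\mathfrak c_\ell$ be the subalgebra generated by the $\n_{\ell,\chi}$
with $\chi\ne0$. If $\chi\neq 0$ then $\exp\n_{\ell,\chi}\subset\bar N$,
because $\bar N$ is open and stable under $L$. The subgroup generated by these
sets is nilpotent with divisible abelianisation. It is therefore radicable,
and so equals $\exp\mathfrak c_\ell$. Hence
$\exp\mathfrak c_\ell\subset\bar N$.

We claim that no non-empty sum of non-zero weights vanishes. If one does,
choose a non-empty list of non-zero homogeneous elements of the various
$\mathfrak c_\ell$, whose weights add up to zero, and which is as short as
possible. Any two members commute, since otherwise they could be replaced by
their bracket. Keep one member for each pair $(\ell,\chi)$ which occurs, and
call these $X_1,\dots,X_s$, with weights $\chi_1,\dots,\chi_s$. Put
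$a_i=\exp X_i$ and
\begin{equation}
\mu=\sum_{I\subset\{1,\dots,s\}}(-1)^{\#I}\,\delta_{a_I},\qquad
a_I=\prod_{i\in I}a_i .
\end{equation}
The $X_i$ belonging to a given prime are linearly independent. After
multiplying them by scalars of large absolute value, no $a_I$ with $I$
non-empty lies in $\bar P'$, and so $\mu_{P'}\ne0$. On the other hand, as the
$a_i$ commute, $\mu_P=0$ whenever some $a_i$ lies in $\bar P$. For every $l$
in $L$ there is an $i$ with $\chi_i(l^{-1})\geqslant0$. The corresponding
elements $l^{-1}a_il$ all lie in one compact subset of $\bar N$, and hence in
one subgroup $\bar P''$. So $\mu$ is negligible. This contradicts Proposition
\ref{key} and proves the claim.

The weights are rational, so by the claim the non-zero ones are simultaneously
positive on a non-empty open cone in $(G/N)\otimes\mathbb R$. Choose
$t_1,\dots,t_r$ in $L$ mapping to a basis of $G/N$ inside this cone, and
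choose $P_0$ in $\PP$ with $G=\langle P_0,L\rangle$. Let $P$ be generated by
the conjugates $lP_0l^{-1}$, where $\chi(l)\geqslant0$ for every weight
$\chi$. These conjugates lie in a compact subset of $\bar N$, so $P$ belongs
to $\PP$. Clearly $t_iPt_i^{-1}\subset P$ for each $i$.

Put $G_j=\langle P,t_1,\dots,t_j\rangle$. The commutators of the $t_i$ lie in
$P$, so $t_{j+1}G_jt_{j+1}^{-1}\subset G_j$. Also $t_{j+1}$ has infinite order
modulo $NG_j$. Thus $G_{j+1}$ is an ascending HNN extension of $G_j$. Finally
$G_0=P$ is poly-$\z$ and $G_r=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{thick}, $G$ satisfies $(B_m)$ for some $m$. Let $\kappa$ be any
residue field of $k$, of characteristic $p\geqslant0$.

We first bound the Hirsch length. Let $H$ be a finitely generated subgroup
with $h(H)$ finite, and put $\bar H=H/O_{p'}(H)$. By Lemma \ref{Bm}(iii),
Proposition \ref{locfin} and Properties (ii) and (iii), the group $\bar H$ is
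minimax. (If $p=0$, only the Properties are needed.) By Lemma \ref{Bm}, it
satisfies $(B_m)$ over $\kappa$, so its free Abelian subgroups have rank at
most $m$. A finitely generated, torsion free, nilpotent group is an extension
of a maximal normal Abelian subgroup by a group of unipotent automorphisms of
that subgroup. Hence the nilpotent subgroups of $\bar H$ have Hirsch length at
most $m(m+1)/2$, and Lemma \ref{supp} gives $h(H)\leqslant m(m+1)$. It follows
that the subgroups of $G$ of finite Hirsch length are closed under directed
unions. Induction over the construction in Properties (ii) now shows that
$h(G)$ is finite.

We may therefore take $H=G$. Then $G/O_{p'}(G)$ is minimax and of type $\FPi$
over $\kappa$. By Theorem \ref{mini} it is virtually torsion free, and so
$O_{p'}(G)$ has finite index in $\tau(G)$. If $p>m$ this index is $1$, by
Lemma \ref{Bm}(iii).

Let $K$ be the intersection of the groups $O_{p'}(G)$, as $\kappa$ runs over
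the residue fields of $k$. It has finite index in $\tau(G)$ and has no
$k$--torsion. Thus $G/K$ is minimax and of type $\FPi$ over $\kappa$, and so
it is constructible by Theorem \ref{mini}. The preimage in $G$ of a torsion
free subgroup of finite index in $G/K$ has no $k$--torsion. By Lemma
\ref{Bm}(ii) it has finite cohomological dimension over $k$. Being of type
$\FPi$, it is of type $\FP$ over $k$.
\end{proof}

\begin{para}{Example}
For $n\geqslant2$, let $\Gamma_n$ be the group of upper triangular matrices of
size $n+1$ over $\z[1/p]$ whose diagonal entries are powers of $p$, the first
and last being $1$. Abels and Brown \cite{AB} show that it is of type
$\FP_{n-1}$. Its centre is $\z[1/p]$, and the quotient of $\Gamma_n$ by the
subgroup $\z$ of the centre is again of type $\FP_{n-1}$. The elements of
finite order in this quotient form a quasicyclic $p$--group, so its $p$--rank
is $1$. This is the situation which a bound on the $p$--rank cannot exclude.
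It also shows that $\FPi$ cannot be weakened to $\FP_n$, for any $n$, in
Theorem \ref{main}.
\end{para}

\section{Torsion of Invertible Order}\label{invertible}

We turn to the subgroup $K$ of Theorem \ref{main}, keeping the notation of
that theorem. Recall that a group is {\em metanilpotent} if it is an extension
of one nilpotent group by another.

\begin{thm}\label{meta}
Let $G$ be a virtually soluble group of type $\FPi$ over a non-zero
commutative ring, $k$. Suppose either that $G$ is virtually metanilpotent, or
that $G/\tau(G)$ is virtually nilpotent. Then $G$ is constructible.
\end{thm}

A finitely generated, elementary amenable subgroup of $\GL_n$ over a field is
virtually soluble, by the Tits alternative. It is therefore virtually
nilpotent-by-Abelian, by Mal'cev's theorem, and we obtain the following.

\begin{cor}\label{linear}
Let $G$ be metabelian, or elementary amenable and linear over a field of any
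characteristic. Then $G$ is of type $\FPi$ over some non-zero commutative ring
if and only if it is of type $\FPi$ over $\z$.
\end{cor}

The proof of the theorem needs one lemma on modules.

\begin{lem}\label{ji}
Let $q$ be a prime and $H$ a finitely generated, nilpotent group. Let $A$ be
an infinite, faithful $\f_qH$--module in which every non-zero submodule has
finite index. Then $H$ is virtually Abelian, $A$ is admissible, and $A$ has
finite quotient modules of arbitrarily large order.
\end{lem}

\begin{proof}
The module $A$ is finitely generated, so $H$ is infinite and has a central
element, $z$, of infinite order. Put $J=\f_q[z,z^{-1}]$. Since $z$ acts with
infinite order, each non-zero $f$ in $J$ acts non-trivially on $A$. Its image
therefore has finite index. Its kernel then has infinite index, and so is
zero. In particular $A$ is admissible and is torsion free over $J$.

By a lemma of P.~Hall \cite{Hall}, there is a free $J$--submodule $A_0$ such
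that $A/A_0$ is a torsion module involving only finitely many primes of $J$.
For every other prime $f$ we have $A/fA\cong A_0/fA_0$. Hence $A$ has finite,
non-zero rank over $J$, and the quotients $A/fA$ are arbitrarily large.
Moreover $H$ is linear over $\f_q(z)$, so it has a triangularisable subgroup
of finite index. The derived group of that subgroup is a finitely generated,
nilpotent $q$--group, and so is finite. Thus $H$ is virtually Abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meta}]
If $K$ is finite then Theorem \ref{mini} applies, so suppose that $K$ is
infinite. We may pass to subgroups of finite index, and factor out normal
subgroups of $G$ which have infinite index in $K$. These operations preserve
the hypotheses, and $G/K$ remains minimax and finitely presented.

If $M\subset K$ is normal in $G$ and $K/M$ is finite, then $G/M$ is finitely
presented, so $M$ is the normal closure of a finite set. By Zorn's Lemma we
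may therefore assume that every non-trivial normal subgroup of $G$ inside $K$
has finite index in $K$. Since $K$ is virtually soluble, it contains such a
subgroup, $A$, which is an elementary Abelian $q$--group. The prime $q$ is a
unit in $k$.

If $G/\tau(G)$ is virtually nilpotent then so is $G/A$, and hence so is
$H=G/C_G(A)$. In the other case there is a nilpotent, normal subgroup $N_1$
with $G/N_1$ virtually nilpotent. Either $A\cap N_1=1$ or $A$ meets the centre
of $N_1$. So $C_A(N_1)\ne1$, and on replacing $A$ by this subgroup we again
find that $H$ is virtually nilpotent. Pass to a subgroup of finite index for
which $H$ is nilpotent. As $\f_qH$ is Noetherian, we may then factor out a
submodule of $A$ which is maximal subject to having infinite index. Now Lemma
\ref{ji} applies to $A$ and the new group $G/C_G(A)$.

The group $G/A$ is minimax and acts on $A$ through a virtually Abelian group.
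So, after passing to finite index once more, there is a normal subgroup
$N\supset A$, centralising $A$, with $N/A$ nilpotent and $G/N$ free Abelian.
Then $N$ is nilpotent of finite Hirsch length. It has a central series with
admissible factors, the last of which is $A$. By Lemma \ref{supp} we may
suppose that $G$ satisfies Assumption {\bf S}. Let $P'$ be given by
Proposition \ref{key}, over a residue field $\kappa$ of $k$.

The group $F=A\cap P'$ is finite. Choose a submodule $A_1$ of $A$ whose index
is finite and greater than $\#F$, and choose $a$ in $A$ but not in $A_1F$. Let
$\varphi:A\to\kappa$ be $1$ on $A_1F$, be $-1$ on $aA_1F$, and vanish
elsewhere. The finite sums
\begin{equation}
\mu_P(nP)=\sum_{b\,\in\,A\cap nP}\varphi(b)
\end{equation}
define a measure, and $\mu_{P'}(P')=\#F$ is non-zero in $\kappa$.

Now choose $P''$ such that $A\cap P''$ maps onto $A/A_1$. Since $A_1$ is
normal, the same holds for every $lP''l^{-1}$. Each coset of
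$A\cap lP''l^{-1}$ in $A$ therefore meets $A_1F$ and $aA_1F$ in the same
number of elements. So $\mu$ is negligible, contradicting the choice of $P'$.
\end{proof}

\begin{para}{Remark}
The hypotheses of Theorem \ref{meta} were used only to obtain the three
conclusions of Lemma \ref{ji}. These need not hold for modules over a general
minimax group. The argument also gives no information when $K$ has no infinite
virtually soluble quotient.
\end{para}

\begin{para}{Question}
Is the subgroup $K$ in Theorem \ref{main} always finite? By that theorem, a
positive answer for groups of type $\FP$ over a field, as predicted in
\cite{BK}, would give a positive answer in general.
\end{para}

\begin{thebibliography}{99}

\bibitem{AB} H.~Abels and K.~S.~Brown, Finiteness properties of solvable
$S$-arithmetic groups: an example, {\em J. Pure Appl. Algebra} 44 (1987).

\bibitem{Ab} H.~{\AA}berg, Bieri--Strebel valuations (of finite rank),
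{\em Proc. London Math. Soc.} (3) 52 (1986).

\bibitem{Be} D.~J.~Benson, Complexity and varieties for infinite groups, I and
II, {\em J. Algebra} 193 (1997).

\bibitem{BB} M.~Bestvina and N.~Brady, Morse theory and finiteness properties
of groups, {\em Invent. Math.} 129 (1997).

\bibitem{BS} R.~Bieri and R.~Strebel, A geometric invariant for
nilpotent-by-abelian-by-finite groups, {\em J. Pure Appl. Algebra} 25 (1982).

\bibitem{BK} M.~R.~Bridson and P.~H.~Kropholler, Dimension of elementary
amenable groups, {\em J. Reine Angew. Math.} 699 (2015); arXiv:1208.1084.

\bibitem{Br} K.~S.~Brown, Finiteness properties of groups, {\em J. Pure Appl.
Algebra} 44 (1987).

\bibitem{Hall} P.~Hall, On the finiteness of certain soluble groups,
{\em Proc. London Math. Soc.} (3) 9 (1959).

\bibitem{Ha} B.~Hartley, Simple locally finite groups, in {\em Finite and
Locally Finite Groups (Istanbul, 1994)}, Kluwer, 1995.

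\bibitem{HL} J.~A.~Hillman and P.~A.~Linnell, Elementary amenable groups of
finite Hirsch length are locally-finite by virtually-solvable, {\em J.
Austral. Math. Soc. Ser. A} 52 (1992).

\bibitem{KW} O.~H.~Kegel and B.~A.~F.~Wehrfritz, {\em Locally Finite Groups},
North-Holland, 1973.

\bibitem{Kr86} P.~H.~Kropholler, Cohomological dimension of soluble groups of
finite rank, {\em J. Pure Appl. Algebra} 43 (1986).

\bibitem{Kr93} P.~H.~Kropholler, On groups of type $(\FP)_\infty$, {\em J.
Pure Appl. Algebra} 90 (1993).

\bibitem{KM} P.~H.~Kropholler and C.~Mart\'{\i}nez-P\'erez, Homological
dimension of elementary amenable groups, {\em J. Reine Angew. Math.} 766
(2020).

\bibitem{KMN} P.~H.~Kropholler, C.~Mart\'{\i}nez-P\'erez and
B.~E.~A.~Nucinkis, Cohomological finiteness conditions for elementary amenable
groups, {\em J. Reine Angew. Math.} 637 (2009).

\bibitem{LR} J.~C.~Lennox and D.~J.~S.~Robinson, {\em The Theory of Infinite
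Soluble Groups}, Oxford University Press, 2004.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, {\em Profinite Groups}, Springer,
2000.

\bibitem{Gor} {\em Elementary amenable groups of type $\FPi$ and Gorenstein
integral dimensions}, preprint, arXiv:2612.25713.

\end{thebibliography}

\end{document}
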